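\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\Ch}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\coL}{\mathrm{co}\mathfrak L}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ff}{\mathfrak f}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dlog}{d\log}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
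\newcommand{\BH}{B^{\mathrm{Hg}}}
\newcommand{\ps}{\PP^1\setminus\{0,1,\infty\}}

\title[Periods in the cycle complex]{Periods in the cycle complex: the Bloch--Kriz realization and multiple zeta value cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that the Hodge realization of mixed Tate motives obtained by integrating logarithmic forms over chains, proposed by Bloch and Kriz and constructed by Hanamura, Kimura and Terasoma, is the Hodge realization of Voevodsky motives. This holds over every subfield of $\C$, and no vanishing conjecture is assumed.

We can therefore compute, in every weight, the periods of Soud\`eres' cycles over $\PP^1$ minus three points. Their fibers at $1$ give the motivic Drinfeld associator. Each of them has an explicit combination of multiple zeta values as its period, and an explicit subfamily is a basis of the Lie coalgebra of mixed Tate motives over $\Z$.

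After a review of the two realizations and some examples, we prove a rigidity theorem for the motivic Lie algebra of a number field. It rests on the universality theorem of Kupers, Rudenko and Sierra. We then construct chains which transport periods along any equidimensional family of cycles, and deduce the main results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{General goals}
A mixed Tate motive over a field $F$ can be presented by a triangular matrix $\Omega$ of algebraic cycles with $\partial\Omega=\Omega^2$ in Bloch's cycle complex. When $F\subset\C$, there are two ways to give it periods.
\begin{enumerate}
\item One bounds the cycles by topological chains and integrates the forms $\dlog z_1\wedge\dots\wedge\dlog z_n$ over these chains. This is how the periods of explicit cycles are computed in practice.
\item One regards $\Omega$ as a Voevodsky motive and takes its Hodge realization. This is the setting of the structure theorems of Deligne--Goncharov \cite{DG} and Brown \cite{Bro}.
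\end{enumerate}
Our main result (Theorem \ref{thm:comp}) is that the two answers are always the same. We use it to complete the program of Soud\`eres \cite{Sou12}, who constructed cycles expected to represent multiple zeta values and left their periods open (Theorem \ref{thm:mzv} and Corollary \ref{cor:basis}).

\subsection{Multiple polylogarithms}
Let $X=\ps$. The multiple polylogarithms in one variable are the coefficients of the solution $G(x)\in\C\langle\langle X_0,X_1\rangle\rangle$ of
\begin{equation}\label{eq:KZ}
dG=\Big(X_0\frac{dx}{x}+X_1\frac{dx}{x-1}\Big)G,\qquad G(x)\sim x^{X_0}\quad(x\to0).
\end{equation}
The regularized value of $G$ at $1$ is the Drinfeld associator $\Phi$. We identify monomials in $X_0,X_1$ with words in $0,1$. For $w=0^{k_1-1}1\cdots0^{k_m-1}1$ with $k_1\geq2$, the coefficient of $w$ in $\Phi$ is $(-1)^m\zeta(w)$, where
\[
\zeta(w)=\zeta(k_1,\dots,k_m)=\sum_{n_1>\dots>n_m>0}n_1^{-k_1}\cdots n_m^{-k_m}.
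\]

\subsection{Periods and algebraic cycles}
Bloch and Kriz described method (1) in \cite[\S8]{BK}, assuming that a suitable algebra of chains exists, and applied it to the classical polylogarithms. Further families were treated by Gangl, Goncharov and Levin \cite{GGL}, Furusho and Jafari \cite{FJ}, Jafari \cite{Jaf}, and Agarwala and Patashnick \cite{AP}. Hanamura, Kimura and Terasoma \cite{HKT} constructed a complex of chains which makes the method unconditional.

The Hodge realization of Voevodsky motives was constructed by Huber \cite{Hub}, and over a base we use that of Tubach \cite{Tub}. Spitzweck and Levine \cite{Lev} identified modules over the cycle complex with Tate motives. We do not know of an earlier proof that this identification carries (1) to (2).

\subsection{Algebraic cycles over $\ps$}
For each Lyndon word $W$ in $0<1$ of length at least $2$, Soud\`eres \cite{Sou12} constructed cycles $\Lc^0_W$ and $\Lc^1_W$ over $X$ which extend equidimensionally over $\A^1$. In particular $\Lc^0_W$ has a fiber $\Lc^0_W(1)$ at $1$. He computed the associated integrals in low weight \cite{Sou12,Sou13}, and he showed that the cycles give a basis of the Lie coalgebra of $X$ relative to that of $\Q$ \cite{Sou14}. The fibers at $1$ lie in the Lie coalgebra of $\Q$ itself.

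\subsection{Strategy and main results}
Both methods produce a $\Q$-structure on the same complex vector space. We call it a Betti lattice. The main result is as follows (Theorem \ref{thm:comp}).

\begin{thma}
Let $F$ be a subfield of $\C$, and let $\Omega$ be a flat connection over the cycle complex of $F$. The Betti lattice of $\Omega$ defined by integration over chains equals the Betti lattice of the Hodge realization of its motive.
\end{thma}

We do not evaluate the integrals one at a time. We show instead that, when the cycles move in a family, both lattices move by the same differential equation. Over a number field, a first disagreement between them would therefore give an element of the motivic Lie algebra which acts in the same way on all fibers of a family. We prove that such an element is zero. A general field is reached by moving from an algebraic point to the generic point.

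The application is the following (Theorem \ref{thm:mzv} and Corollary \ref{cor:basis}). Here $S_W$ is the combination of words dual to the Lyndon bracket $[W]$; see \S\ref{sec:basis}.

\begin{thma}
The cycles $\Lc^0_W(1)$ present the motivic path space of $X$ from $0$ to $1$. If $W$ contains $m$ letters $1$, the framed motive attached to $\Lc^0_W(1)$ has period $(-1)^m\zeta(S_W)$. The cycles indexed by Lyndon words of length at least $3$ made of the blocks $001$ and $01$ give a basis of the Lie coalgebra of mixed Tate motives over $\Z$.
\end{thma}

\begin{rem}
We owe the following ideas and results to others.
\begin{itemize}
\item Sweeping cycles along a simplex is the device used for particular cycles in \cite{BK,GGL,FJ,Jaf}. We apply it to an arbitrary family.
\item Determining a realization by its differential equation and a rigidity property goes back to Beilinson and Deligne \cite{BD}.
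\item The comparison uses two substantial results, the Cauchy formula of \cite{HKT} and the universality theorem of \cite{KRS}.
\item The basis statement also uses Brown's theorem and the recent proof of the Deligne--Drinfeld conjecture \cite{Ope,Wil}.
\end{itemize}
\end{rem}

The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:review} reviews the cycle complex and the two realizations.
\item Section \ref{sec:low} treats weights $1$ and $2$, and explains what such computations leave open.
\item Section \ref{sec:comb} proves the rigidity theorem, and deduces that over a number field there is at most one horizontal realization.
\item Section \ref{sec:chains} constructs the transport chains, proves the comparison, and applies it to Soud\`eres' cycles.
\item Section \ref{sec:concl} gives some consequences and states the limits of the results.
\end{itemize}

\section{The cycle complex and its realizations}\label{sec:review}

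All motives and cycles have rational coefficients.

\subsection{The cycle complex}
Put $\square=\PP^1\setminus\{1\}$. The faces of $\square^n$ are given by equations $z_i=0$ or $z_i=\infty$. For a smooth variety $S$, let $\N_S^j(p)$ be the space of alternating cycles of codimension $p$ on $S\times\square^{2p-j}$ which meet $\{s\}\times H$ properly for every point $s$ and every face $H$, including the whole cube. These are the \emph{equidimensional} cycles of \cite{Sou12}. With the cubical differential $\partial$,
\[
\N_S=\Q\oplus\bigoplus_{p\geq1}\N^\bullet_S(p)
\]
is a commutative differential graded algebra (cdga). It is contravariant for all morphisms of smooth varieties. For a field $F$, $\N_F$ is the algebra of \cite{BK}. We call $p$ the \emph{weight}.

If $Z\in\N^1_S(1)$, the closure of $Z$ in $S\times\PP^1$ is finite over $S$ and avoids $0$ and $\infty$. The norm of the coordinate $z_1$ is thus a unit $\Nm Z\in\mathcal O(S)^\times\otimes\Q$.

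\subsection{Flat connections and mixed Tate motives}
Let $A$ be a cdga graded by weight, with $A(0)=\Q$. A \emph{flat connection} over $A$ is a finite dimensional graded vector space $V=\bigoplus V_q$ together with
\[
\Omega=\sum_{p\geq1}\Omega^{(p)},\qquad \Omega^{(p)}\in\End_p(V)\otimes A^1(p),\qquad\partial\Omega=\Omega^2,
\]
where $\End_p(V)$ consists of the maps raising the degree by $p$. A morphism is a matrix $f=\sum_{p\geq0}f^{(p)}$ of the same shape, with entries in $A^0$, such that $\partial f=\Omega'f-f\Omega$. The tensor product is given by $\Omega\otimes1+1\otimes\Omega'$. A quasi-isomorphism of cdga's induces an equivalence between the categories of flat connections, with morphisms taken up to homotopy \cite{KM,Lev}.

Levine \cite{Lev} uses a cdga $\N^{qf}_S$ made of cycles on $S\times\A^p\times\square^n$ which are quasi-finite over $S\times\square^n$. Following Spitzweck, he identifies its finite cell modules with the Tate motives over $S$, compatibly with tensor products and pull-backs. A flat connection gives an iterated extension of the motives $V_q\otimes\Q(q)$.

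Suppose that $S$ satisfies Beilinson--Soul\'e vanishing, as do a number field $k$ and the localizations of $\A^1_k$. Then these iterated extensions form the Tannakian category $\MT(S)$, with fiber functor $\omega(M)=V$. We write $\coL(S)$ for its graded Lie coalgebra and $\uu(S)$ for the dual graded Lie algebra.

Let $M$ be such an iterated extension. Its subquotients in two consecutive degrees are classified by a matrix of Kummer classes in $\End_1(V)\otimes\mathcal O(S)^\times$. Applying $\dlog$ gives
\[
\alpha_M\in\End_1(V)\otimes\Omega^1(S).
\]

To pass from $\N_S$ to $\N_S^{qf}$, let $\widetilde\N_S$ be the variant of $\N^{qf}_S$ in which cycles are only required to meet each $\{s\}\times\A^p\times H$ properly. There are maps of cdga's
\begin{equation}\label{eq:zigzag}
\N_S\longrightarrow\widetilde\N_S\longleftarrow\N^{qf}_S,
\end{equation}
compatible with taking fibers. Over a field they are quasi-isomorphisms. So a flat connection over $\N_F$ defines a motive $M(V,\Omega)$. We fix signs so that an entry $Z$ of weight $1$ has Kummer class $\Nm Z$.

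\begin{lem}\label{lem:spread}
Let $k\subset\C$ be a number field.
\begin{enumerate}
\item Let $S$ be smooth and connected over $k$, and let $(V,\Omega)$ be a flat connection over $\N_{k(S)}$. After shrinking $S$, it is defined over $\N_S$, and there is a Tate motive $M$ over $S$ with $M_s=M(V,\Omega_s)$ for all $s\in S(\C)$.
\item Let $U\subset\A^1_k$ be open, let $M\in\MT(U)$, and let $T\subset U(k)$ be finite. On some neighborhood $S$ of $T$ there is a flat connection $(V,\Omega)$ over $\N_S$ with $M_s=M(V,\Omega_s)$ for $s\in T$.
\end{enumerate}
In both cases $\alpha_M=\dlog\Nm\Omega^{(1)}$.
\end{lem}

\begin{proof}
Take the direct limit of \eqref{eq:zigzag} over the dense open subsets in case (1), and over the neighborhoods of $T$ in case (2). In both cases the three limits compute motivic cohomology. In case (2) this uses the moving lemma for smooth affine varieties \cite[Part I, II.3.5]{LevMM}. A flat connection at one end of \eqref{eq:zigzag} therefore becomes isomorphic, in the middle, to a flat connection from the other end. Only finitely many cycles are involved, so these data are defined on a single open set. Now take fibers and Kummer classes.
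\end{proof}

The same argument attaches to a flat connection defined near $T$ an object of $\MT(\mathcal O_T)$, where $\mathcal O_T$ is the semi-local ring at $T$.

\subsection{Path motives}\label{sec:paths}
Let $k$ be a number field and $Y=\A^1_k\setminus\{a_1,\dots,a_m\}$, with $a_i\in k$. Deligne and Goncharov \cite[\S\S3--4]{DG} attach to two rational base points $x,y$, possibly tangential, a pro-object $\Pi_{y,x}$ of $\MT(k)$. Its realization is the completed vector space on the paths from $x$ to $y$, and
\[
\omega(\Pi_{y,x})=\Q\langle\langle e_1,\dots,e_m\rangle\rangle .
\]
We compose paths from right to left. Composition, the coproduct, and the maps induced by morphisms of curves are morphisms of motives. So is the local monodromy $\Q(1)\to\Pi_{x,x}$ at a tangential base point $x$ at $a_i$; its image is spanned by $e_i$.

The matrix coefficients of $\Pi_{y,x}$ between the empty word and the other words are the motivic iterated integrals. They include the motivic multiple polylogarithms.

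\begin{thm}[{\cite[Theorem A]{KRS}}]\label{thm:KRS}
For a number field $k$, the motivic multiple polylogarithms with arguments in $k$ span $\coL(k)$.
\end{thm}

\begin{defn}\label{def:test}
A \emph{test family} over $k$ is one of the following objects.
\begin{enumerate}
\item The Kummer motive of the coordinate, over $U=\A^1\setminus\{0\}$.
\item A truncation of $\Pi_{a_0,a_0}$ for $\A^1\setminus\{a_1,\dots,a_m\}$, where all but one of $a_0,\dots,a_m$ are fixed distinct elements of $k$, and the remaining one runs over their complement $U$ in $\A^1$.
\end{enumerate}
\end{defn}

The second is an object of $\MT(U)$, because the truncated cosimplicial scheme which defines it in \cite[\S3]{DG} is smooth over $U$ and its terms have Tate motives over $U$.

\subsection{The Hodge realization}
A \emph{Betti lattice} for a graded space $V$ is a $\Q$-structure $B$ on $V_\C$, for which the subspaces $V_{\geq q,\C}$ are rational, and which induces $(2\pi i)^qV_q$ on $V_{q,\C}$. The Hodge filtration of a mixed Hodge--Tate structure splits its weight filtration. Hence a mixed Hodge--Tate structure with graded pieces $V_q\otimes\Q(q)$ is the same thing as a Betti lattice.

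We write $\BH(M)$ for the lattice of the Hodge realization of $M$. For the Kummer motive of $u$, it is spanned by $v_0+\log(u)\,v_1$ and $2\pi i\,v_1$. We use the realization of \cite{Tub}, a tensor functor to mixed Hodge modules which commutes with pull-back. Over a number field we also consider Huber's realization, which is the one used in \cite{DG}. Theorem \ref{thm:unique} will show that these two give the same lattices.

For a matrix $\alpha$ of one-forms which raises the degree, and a path $\gamma$, put
\[
T_\gamma(\alpha)=\sum_{r\geq0}\ \int_{1\geq s_1\geq\dots\geq s_r\geq0}\gamma^*\alpha(s_1)\cdots\gamma^*\alpha(s_r).
\]
This is the transport along $\gamma$ for the equation $dP=\alpha P$.

\begin{lem}\label{lem:griffiths}
Let $M$ be an iterated extension of the $V_q\otimes\Q(q)$ over $S$, and let $\gamma$ be a path in $S(\C)$ from $b$ to $x$. Then $\BH(M_x)=T_\gamma(\alpha_M)\BH(M_b)$. For Huber's realization, the same holds when $M$ is a test family and $b,x\in U(k)$.
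\end{lem}

\begin{proof}
The realization is a variation of mixed Hodge--Tate structures. For Huber's realization of the test families, this follows from \cite[\S3]{DG} and \cite{Hai}. The Hodge and weight filtrations identify the underlying bundle with $V\otimes\mathcal O$. The connection preserves the weight filtration, is trivial on its graded pieces, and satisfies Griffiths transversality. It is therefore $d-\alpha$, with $\alpha$ of degree exactly $1$. The Kummer subquotients show that $\alpha=\alpha_M$.
\end{proof}

\subsection{The realization by chains}
A semi-algebraic $q$-chain in $(\PP^1(\C))^n$, taken modulo the divisors $z_i=1$, is \emph{admissible} if its support meets each face of $\square^n$ of codimension $c$ in dimension at most $q-2c$. Let $\Ch$ be the space of alternating chains $\gamma$ such that $\gamma$ and its boundary $\delta\gamma$ are admissible. A $q$-chain in $\square^n$ has degree $n-q$. The face maps are cap products with the Thom classes of the faces, and they define a cubical differential $\partial$. For a $q$-chain $\gamma$ in $\square^n$ and a $q'$-chain $\gamma'$, set
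\[
d\gamma=\delta\gamma+(-1)^q\partial\gamma,\qquad
\gamma\cdot\gamma'=(-1)^{nq'}\operatorname{Alt}(\gamma\times\gamma').
\]
This makes $\Ch$ a cdga. On $n$-chains in $\square^n$, define
\begin{equation}\label{eq:I}
I(\gamma)=\frac{\epsilon_n}{(-2\pi i)^n}\int_\gamma\dlog z_1\wedge\dots\wedge\dlog z_n,\qquad\epsilon_n=(-1)^{n(n-1)/2},
\end{equation}
and let $I=0$ in nonzero degrees. Up to sign conventions, these are the complex $AC^\bullet$ and the map $I$ of \cite{HKT}.

\begin{thm}[\cite{HKT}]\label{thm:HKT}
The integrals \eqref{eq:I} converge absolutely and $I\circ d=0$. Taking complex points is a map of complexes $\N_\C\to\Ch$. The map $\Q\to\Ch$ is a quasi-isomorphism.
\end{thm}

By Fubini's theorem, $I$ is multiplicative. It vanishes on $\N_\C(p)$ for $p\geq1$, since a holomorphic $2p$-form vanishes on a complex variety of dimension $p$.

\begin{defn}
Let $(V,\Omega)$ be a flat connection over $\N_F$, with $F\subset\C$. Let $\tau$ act by $(-2\pi i)^q$ on $V_q$. Put
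\[
\Bcy(V,\Omega)=\{\tau I(g)\ :\ g\in V\otimes\Ch^0,\ dg=\Omega g\}\subset V_\C .
\]
\end{defn}

This is the realization of \cite[\S8]{BK} and \cite[\S5]{HKT}, written for flat connections.

\begin{lem}\label{lem:cy}
$\Bcy(V,\Omega)$ is a Betti lattice. It is functorial and compatible with tensor products.
\end{lem}

\begin{proof}
Filter the complex $(V\otimes\Ch,d-\Omega)$ by the $V_{\geq q}\otimes\Ch$. By Theorem \ref{thm:HKT}, its $H^0$ has graded pieces $V_q$. The map $I$ kills its coboundaries and induces the inclusions $V_q\subset V_{q,\C}$. This proves the first claim. A morphism $f$ takes a solution $g$ to the solution $fg$, and $I(fg)=f^{(0)}I(g)$. Finally, the tensor product of two solutions is a solution, and $I$ is multiplicative.
\end{proof}

\section{Low weight examples}\label{sec:low}

\subsection{Weight $1$}
Let $\Omega v_0=[u]\,v_1$, where $[u]$ is the point $u\neq0,\infty$ of $\square$. A path $\gamma$ from $1$ to $u$ in $\C^\times$ satisfies $d\gamma=[u]$. So $g=v_0+\gamma v_1$ is a solution, and $\tau I(g)=v_0+\log(u)\,v_1$. The two realizations agree.

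\subsection{Weight $2$: the Totaro cycle}
Let $L_0$ and $L_1$ be the graphs of $x$ and $1-x$ over $X$. Let $L_{01}$ be the cycle parametrized by $(1-x/t,\,t,\,1-t)$, so that $\partial L_{01}=L_0L_1$. Then
\[
\Omega v_0=L_1v_1+L_{01}v_2,\qquad\Omega v_1=L_0v_2
\]
is flat. Let $x$ move along a path $\gamma$ in $X(\C)$. Two chains appear in weight $2$:
\[
\Big\{\Big(1-\frac{\gamma(s)}t,\ t,\ 1-t\Big)\Big\}\subset\square^3,\qquad
\{(\gamma(s_1),\,1-\gamma(s_2)):s_1\geq s_2\}\subset\square^2 .
\]
The first is a union of complex curves, so its integral is zero. The second gives the iterated integral of the dilogarithm.

\subsection{The problem of constants}
This pattern holds for every family (Proposition \ref{prop:transport}), but it only compares one fiber with another. For the cycles $\Lc^0_W$, the fiber of interest is at $1$, where $L_1$ is not equidimensional. A general flat connection over a number field does not come with a family at all. One must therefore show that no constant of integration is left free. This is the purpose of the next section.

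\section{Combinatorial settings: rigidity}\label{sec:comb}

In this section $k\subset\C$ is a number field.

\subsection{Derivations which do not depend on the punctures}
The fibers of an object $M$ of $\MT(U)$ all have the same underlying graded space $\omega(M)$. We can therefore compare the actions of $\uu(k)$ on them.

\begin{thm}\label{thm:rigid}
Let $\xi\in\uu(k)$ be homogeneous of degree $n\geq1$. Suppose that, for every test family $M$ over $U$, the action of $\xi$ on $\omega(M_x)$ does not depend on $x\in U(k)$. Then $\xi=0$.
\end{thm}

\begin{proof}
If $n=1$, then $\xi$ is a linear form on $k^\times\otimes\Q$. The Kummer family gives $\xi(x)=\xi(1)=0$. Assume now that $n\geq2$.

For distinct $a_0,\dots,a_m\in k$, the element $\xi$ acts on $\omega(\Pi_{a_0,a_0})$ by a derivation of degree $n$ which preserves the Lie elements. Any two tuples $(a_0,\dots,a_m)$ can be joined by changing one entry at a time, passing through a tuple with new entries. So this derivation depends only on $m$. We denote it by $\Delta_m$.

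The $\Delta_m$ commute with three kinds of substitutions:
\begin{itemize}
\item permutations of the letters, which relabel the punctures;
\item $e_j\mapsto0$, which fills in a puncture;
\item $e_{i,+},e_{i,-}\mapsto e_i$, from $2m$ letters to $m$ letters, which is induced by
\[
\A^1\setminus\{\pm a_1,\dots,\pm a_m\}\longrightarrow\A^1\setminus\{a_1^2,\dots,a_m^2\},\qquad t\mapsto t^2,
\]
for $a_0,\dots,a_m$ with distinct nonzero squares.
\end{itemize}
By the first two, the coefficient of a word in $\Delta_m(e)$, for a letter $e$, depends only on the \emph{shape} of that word. The shape records which positions carry equal letters, and which positions carry $e$. By iterating the third, for every power $N$ of $2$, the substitution $e_{i,j}\mapsto e_i$ $(1\leq j\leq N)$ sends $\Delta_{Nm}(e_{1,1})$ to $\Delta_m(e_1)$.

Let $w$ be a word in $e_1,\dots,e_m$ which contains some $e_i$ with $i\neq1$. The number of lifts of $w$ of a given shape is a product of falling factorials. The letter $e_i$ contributes $N(N-1)\cdots(N-l+1)$, where $l\geq1$ is the number of its distinct lifts in that shape. So the coefficient of $w$ in $\Delta_m(e_1)$ equals $P_w(N)$, for a polynomial $P_w$ with $P_w(0)=0$. Since $P_w$ is constant on the powers of $2$, it is zero. Thus $\Delta_m(e_1)$ is a Lie element of degree $n+1$ in the single letter $e_1$, and it vanishes. By symmetry, $\Delta_m=0$.

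Now let $x$ be a tangential base point at $a_i$, and let $c=\xi\cdot1\in\omega(\Pi_{a_0,x})$. This is a Lie element of degree $n$. Since $\xi$ kills $e_i\in\omega(\Pi_{x,x})$, composition of paths gives
\[
[c,e_i]=\Delta_m(e_i)=0 .
\]
The centralizer of $e_i$ in the free Lie algebra is $\Q e_i$, so $c=0$. By composing paths and filling in punctures, $\xi$ kills $1\in\omega(\Pi_{y,x})$ for all base points $x,y$. Hence $\xi$ vanishes on all motivic iterated integrals, and $\xi=0$ by Theorem \ref{thm:KRS}.
\end{proof}

\subsection{A uniqueness statement}

\begin{defn}
A \emph{realization} of $\MT(k)$ assigns to each $M$ a Betti lattice $B(M)\subset\omega(M)_\C$, functorially and compatibly with tensor products. It is \emph{horizontal} if
\[
B(M_x)=T_\gamma(\alpha_M)B(M_b)
\]
for every test family $M$ over $U$, all $b,x\in U(k)$, and every semi-algebraic path $\gamma$ in $U(\C)$ from $b$ to $x$.
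\end{defn}

By counting dimensions, the lattice of a subobject or of a quotient of $M$ is the one induced by $B(M)$.

\begin{thm}\label{thm:unique}
$\MT(k)$ has at most one horizontal realization.
\end{thm}

\begin{proof}
Let $B$ and $B'$ be horizontal. We show by induction on $n$ that they agree on objects whose degrees lie in an interval of length $n$. This is clear for $n=0$. Let $n\geq1$, and twist so that $V=\omega(M)$ has degrees in $[0,n]$.

By induction, $B(M)$ and $B'(M)$ have the same intersection with $V_{\geq1,\C}$ and the same image in $V_\C/V_{n,\C}$. Given $v\in V_0$, choose lifts $\lambda\in B(M)$ and $\lambda'\in B'(M)$ which are congruent modulo $V_{n,\C}$. The class of $\lambda'-\lambda$ modulo $(2\pi i)^nV_n$ does not depend on these choices. We obtain a linear map
\[
\varepsilon_M:V_0\longrightarrow V_n\otimes\big(\C/(2\pi i)^n\Q\big),
\]
which vanishes exactly when $B(M)=B'(M)$.

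The map $\varepsilon_M$ is functorial in $M$. It therefore defines a linear map on the space of framed motives of weight $n$. A product of two framed motives of positive weights is represented by a tensor product of two objects to which the induction applies, so $\varepsilon$ vanishes on it. Thus $\varepsilon$ is a linear map
\[
\varepsilon:\coL(k)_n\longrightarrow\C/(2\pi i)^n\Q .
\]
Let $\varphi$ be any $\Q$-linear form on the target, and put $\xi=\varphi\circ\varepsilon\in\uu(k)_n$.

Let $M$ be a subquotient of a test family in degrees $[q,q+n]$, twisted to lie in degrees $[0,n]$. The lattices $B(M_x)$ and $B'(M_x)$ are obtained from $B(M_b)$ and $B'(M_b)$ by the same matrix $T_\gamma(\alpha_M)$. This matrix is the identity on $V_{n,\C}$ and on $V_\C/V_{\geq1,\C}$. Hence $\varepsilon_{M_x}=\varepsilon_{M_b}$. As $q$ varies, these maps give all the components of the action of $\xi$ on the fibers of the test family. By Theorem \ref{thm:rigid}, $\xi=0$. Since $\varphi$ was arbitrary, $\varepsilon=0$.
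\end{proof}

\section{Construction of topological chains}\label{sec:chains}

\subsection{Sweeping equidimensional cycles}

\begin{lem}\label{lem:sweep}
Let $S$ be a smooth complex variety, and let $\sigma:\Delta^r\to S(\C)$ be a semi-algebraic simplex with faces $\sigma^0,\dots,\sigma^r$. There is a linear map $\N^j_S\to\Ch^{j-r}$, $Z\mapsto\langle\sigma,Z\rangle$, with the following properties.
\begin{enumerate}
\item For $r=0$, it is the fiber of $Z$ at the point $\sigma$.
\item $\langle f\circ\sigma,Z\rangle=\langle\sigma,f^*Z\rangle$ for a morphism $f$ of smooth varieties.
\item $d\langle\sigma,Z\rangle=\sum_i(-1)^i\langle\sigma^i,Z\rangle+(-1)^r\langle\sigma,\partial Z\rangle$.
\item For $Y\in\N^l_\C$, one has $\langle\sigma,YZ\rangle=(-1)^{rl}Y\langle\sigma,Z\rangle$ and $\langle\sigma,ZY\rangle=\langle\sigma,Z\rangle Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ have codimension $p$ in $S\times\square^n$, and put $q=r+2(n-p)$. Let $K\subset\Delta^r\times\square^n(\C)$ be the inverse image of the support of $Z$, and let $K'$ be its part over the boundary of $\Delta^r$. By equidimensionality, $K$ and $K'$ meet a face of codimension $c$ in dimensions at most $q-2c$ and $q-1-2c$.

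Pull back the cohomology class with supports of $Z$, and cap it with the fundamental class of $\Delta^r\times\square^n(\C)$. The result lies in the Borel--Moore group $H_q(K,K')$. Since $\dim K\leq q$ and $\dim K'<q$, it is represented by a unique semi-algebraic $q$-chain. Define $\langle\sigma,Z\rangle$ as its image under the proper projection to $\square^n(\C)$. The dimension bounds show that this chain and its boundary are admissible. It is alternating because $Z$ is.

Properties (1) and (2) hold because cycle classes commute with pull-back. Property (4) is their compatibility with external products; the sign comes from the product in $\Ch$. For (3), the boundary formula for cap products gives $\delta\langle\sigma,Z\rangle=\sum_i(-1)^i\langle\sigma^i,Z\rangle$. Capping with the Thom class of a face restricts the class of $Z$ to that face, and commutes with the projection. Hence $\partial\langle\sigma,Z\rangle=\langle\sigma,\partial Z\rangle$, and $(-1)^q=(-1)^r$. Each of these identities takes place in the top-dimensional homology of the supports involved, so each is an identity of chains.
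\end{proof}

\begin{prop}[transport]\label{prop:transport}
Let $(V,\Omega)$ be a flat connection over $\N_S$, and let $\gamma$ be a semi-algebraic path in $S(\C)$ from $b$ to $x$. Then
\[
\Bcy(V,\Omega_x)=T_\gamma(\alpha)\,\Bcy(V,\Omega_b),\qquad\alpha=\dlog\Nm\Omega^{(1)} .
\]
\end{prop}

\begin{proof}
Let $\sigma_r$ be the simplex $(\gamma(s_1),\dots,\gamma(s_r))$ in $S^r$, where $1\geq s_1\geq\dots\geq s_r\geq0$. Its faces are $s_1=1$ for $i=0$, $s_i=s_{i+1}$ for $0<i<r$, and $s_r=0$ for $i=r$. Write $t_1,\dots,t_r$ for the projections $S^r\to S$, and put
\[
Z_r=t_1^*\Omega\cdots t_r^*\Omega,\qquad P_r=\langle\sigma_r,Z_r\rangle,\qquad Q_r=\langle\sigma_r,\partial Z_r\rangle .
\]
Thus $P_0=1$, $Q_0=0$, and $Z_r=0$ for large $r$.

We compute $dP_r$ with Lemma \ref{lem:sweep}. The face $i=0$ contributes $(-1)^{r-1}\Omega_xP_{r-1}$, and the face $i=r$ contributes $(-1)^rP_{r-1}\Omega_b$. On the face $s_i=s_{i+1}$, two adjacent factors become $\Omega^2=\partial\Omega$. By the Leibniz rule, the inner faces together contribute $-Q_{r-1}$. Hence
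\[
dP_r=(-1)^{r-1}(\Omega_xP_{r-1}-P_{r-1}\Omega_b)-Q_{r-1}+(-1)^rQ_r .
\]
Put $\Theta=\sum_r\epsilon_rP_r\in\End(V)\otimes\Ch^0$. Since $\epsilon_{r+1}=(-1)^r\epsilon_r$, the terms $Q_r$ cancel, and
\[
d\Theta=\Omega_x\Theta-\Theta\Omega_b .
\]
So $g\mapsto\Theta g$ takes solutions of $dg=\Omega_bg$ to solutions of $dg=\Omega_xg$. Both lattices have dimension $\dim V$, so it remains to show that $\tau I(\Theta)\tau^{-1}=T_\gamma(\alpha)$.

Consider an entry of $Z_r$ of weight $p$. It gives an $n$-chain in $\square^n$, with $n=2p-r$, swept out by complex varieties of dimension $p-r$. Suppose that $p>r$. At a general point, the real tangent space of the swept chain has dimension $n$ and contains a complex line. A form of type $(n,0)$ vanishes on such a space. So the integral is zero.

Suppose that $p=r$. Then all $r$ factors have weight $1$. Away from a subset of smaller dimension, the chain is a sum of graphs $z_i=u_i(s_i)$, where $u_i$ runs over the branches of the $i$-th factor, with multiplicities. The sum of $\dlog u_i$ over these branches is $\dlog$ of the norm. By \eqref{eq:I},
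\[
I(\epsilon_rP_r)=\frac1{(-2\pi i)^r}\int_{1\geq s_1\geq\dots\geq s_r\geq0}\gamma^*\alpha(s_1)\cdots\gamma^*\alpha(s_r).
\]
This matrix has degree $r$, so conjugation by $\tau$ removes the factor $(-2\pi i)^{-r}$.
\end{proof}

\subsection{Comparison of the realizations}

\begin{thm}\label{thm:comp}
Let $F$ be a subfield of $\C$ and let $(V,\Omega)$ be a flat connection over $\N_F$. Then
\[
\Bcy(V,\Omega)=\BH(M(V,\Omega)).
\]
If $F$ is a number field, this is also the lattice of Huber's realization.
\end{thm}

\begin{proof}
Suppose first that $F=k$ is a number field. By Lemma \ref{lem:cy}, $\Bcy$ is a realization of $\MT(k)$. We check that it is horizontal. Let $M$ be a test family over $U$, and let $\gamma$ join $b,x\in U(k)$. Lemma \ref{lem:spread}(2) presents $M$ by a flat connection on a neighborhood $S$ of $\{b,x\}$. The set $U\setminus S$ is finite, and $T_\gamma(\alpha_M)$ depends only on the homotopy class of $\gamma$ in the curve $U(\C)$. We may therefore move $\gamma$ into $S(\C)$ and apply Proposition \ref{prop:transport}. By Lemma \ref{lem:griffiths}, $\BH$ and Huber's realization are horizontal as well. The three agree by Theorem \ref{thm:unique}.

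In general, $\Omega$ is defined over a finitely generated subfield of $F$. Write this subfield as $k(S)$, with $k$ a number field and $S$ smooth and geometrically connected over $k$. Its embedding in $\C$ is a point $x\in S(\C)$. Shrink $S$ and choose $M$ as in Lemma \ref{lem:spread}(1). Choose an algebraic point $b\in S(\C)$ and a semi-algebraic path $\gamma$ from $b$ to $x$. The two lattices agree at $b$ by the first part. By Proposition \ref{prop:transport} and Lemma \ref{lem:griffiths}, both are carried to $x$ by $T_\gamma(\alpha_M)$. So they agree at $x$.
\end{proof}

\subsection{Cycles over $X=\ps$ and multiple zeta values}
Let $\ff$ be the free Lie algebra on $X_0,X_1$. It has the basis of Lyndon brackets $[W]$. For $f\in\ff$, let $\ell_f$ be left multiplication by $f$ on $\Q\langle X_0,X_1\rangle$. Let $D_f$ be the derivation with $D_f(X_0)=0$ and $D_f(X_1)=[X_1,f]$. The operators
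\[
\ell_f+D_g,\qquad f\in\ff,\quad g\in\ff_{\geq2},
\]
form a graded Lie algebra $\mathfrak s$, and such an operator determines $f$ and $g$. The maps $g\mapsto D_g$ and $g\mapsto\ell_g+D_g$ are representations of $\ff_{\geq2}$ for Ihara's bracket $\{g,h\}=[g,h]+D_g(h)-D_h(g)$.

For a Lyndon word $W$ of length $p\geq2$, the cycles $\Lc^0_W$ and $\Lc^1_W$ of \cite[\S5]{Sou12} lie in $\N^1_{\A^1}(p)$, and $\Lc^1_W$ has empty fiber at $1$. Over $X$, put also $\Lc^0_0=L_0$ and $\Lc^0_1=L_1$. The differential system of \cite[\S\S4--5]{Sou12} is dual to the bracket of $\mathfrak s$. It says that
\[
\Omega=\sum_W\ell_{[W]}\otimes\Lc^0_W+\sum_{|W|\geq2}D_{[W]}\otimes(\Lc^0_W-\Lc^1_W)
\]
satisfies $\partial\Omega=\Omega^2$ over $X$. It also says that
\[
\eta=\sum_{|W|\geq2}[W]\otimes(\Lc^0_W-\Lc^1_W)
\]
satisfies $\partial\eta=\frac12\{\eta,\eta\}$ over $\A^1$. Taking the fiber of $\eta$ at $1$, we see that
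\[
\Omega^\zeta=\sum_{|W|\geq2}(\ell_{[W]}+D_{[W]})\otimes\Lc^0_W(1)
\]
is flat over $\N_\Q$. These operators act on the quotient $E$ of $\Q\langle X_0,X_1\rangle$ by the words of length greater than any fixed integer. Below, path spaces and series are truncated at the same length, and $\vec0$, $\vec1$ are the usual tangential base points.

\begin{thm}\label{thm:mzv}
\begin{enumerate}
\item For $x\in X(\Q)$, one has $M(E,\Omega_x)=\Pi_{x,\vec0}$. For every $x\in X(\C)$, the lattice $\Bcy(E,\Omega_x)$ is spanned by the branches of $G(x)$.
\item One has $M(E,\Omega^\zeta)=\Pi_{\vec1,\vec0}$, and $\Phi\in\Bcy(E,\Omega^\zeta)$.
\end{enumerate}
Both identifications are the identity on $E$.
\end{thm}

We first need a lemma.

\begin{lem}\label{lem:descent}
Let $U$ be $X$ or $\A^1$ over $\Q$, and let $T\subset U(\Q)$ be finite. Let $\phi:C\to\coL(\mathcal O_T)$ be a morphism of positively graded Lie coalgebras. If $\phi(C_1)\subset\coL(U)$, then $\phi(C)\subset\coL(U)$.
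\end{lem}

\begin{proof}
By localization, the map $H^i(U,\Q(n))\to H^i(\mathcal O_T,\Q(n))$ is injective for $i=1$. For $n\geq2$, it is bijective for $i=1$ and injective for $i=2$. In particular $\coL(U)\subset\coL(\mathcal O_T)$. Recall also that $H^2$ of the Lie coalgebra $\coL(U)$ injects into motivic $H^2$.

Let $c\in C_n$ with $n\geq2$. By induction, the cobracket of $\phi(c)$ is a cocycle of $\coL(U)$. It is a coboundary over $\mathcal O_T$, and hence over $U$. So $\phi(c)$ differs from an element of $\coL(U)$ by a class in $H^1(\mathcal O_T,\Q(n))=H^1(U,\Q(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mzv}]
Fix $x\in X(\Q)$. The element $\Omega$ gives a tensor functor from the finite dimensional graded representations of $\mathfrak s$ to $\MT(\mathcal O_{\{x\}})$. Its Kummer classes are those of the functions $t$ and $1-t$, where $t$ is the coordinate on $X$. By Lemma \ref{lem:descent}, it comes from a homomorphism $\lambda:\uu(X)\to\mathfrak s$.

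The path spaces $\Pi_{t,\vec0}$ also form a pro-object of $\MT(X)$. By \cite[\S5]{DG}, an element $u\in\uu(X)$ acts on it by
\[
\lambda'(u)=\ell_{u\cdot1}+D_{\psi(\bar u)}.
\]
Here $\bar u$ is the image of $u$ in $\uu(\Q)$, and $\psi:\uu(\Q)\to\ff_{\geq2}$ is such that $\bar u$ acts on $\Pi_{\vec1,\vec0}$ by $\ell_{\psi(\bar u)}+D_{\psi(\bar u)}$. Thus $\lambda'$ is a second homomorphism $\uu(X)\to\mathfrak s$. By \eqref{eq:KZ}, it agrees with $\lambda$ in degree $1$.

The kernel $\mathfrak n$ of $\uu(X)\to\uu(\Q)$ is generated by two elements $n_0,n_1$ of degree $1$, dual to $t$ and $1-t$ \cite[Corollary 6.6.2]{Lev}. So $\lambda=\lambda'$ on $\mathfrak n$, and $\lambda(n_i)=\ell_{X_i}$. For homogeneous $u$, write $\lambda(u)-\lambda'(u)=\ell_f+D_g$. Since $[u,n_i]\in\mathfrak n$, this operator commutes with $\ell_{X_0}$ and $\ell_{X_1}$. That is,
\[
[f,X_0]=0,\qquad[f-g,X_1]=0 .
\]
In degree at least $2$, this forces $f=g=0$. Hence $\lambda=\lambda'$, and $M(E,\Omega_x)=\Pi_{x,\vec0}$.

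Next take $T=\{x,1\}\subset\A^1(\Q)$. The element $\eta$ defines a homomorphism from $\uu(\mathcal O_T)$ to $(\ff_{\geq2},\{\,,\})$. By Lemma \ref{lem:descent}, it factors through $\uu(\A^1)=\uu(\Q)$. Its fibers at $x$ and at $1$ are therefore equal. The fiber at $x$ is $\psi$, because $\lambda=\lambda'$. So the fiber at $1$ is $\psi$ too, and $M(E,\Omega^\zeta)=\Pi_{\vec1,\vec0}$.

In the realization of \cite{DG}, the Betti lattice of a path space is spanned by the regularized transports of \eqref{eq:KZ} along the paths. Theorem \ref{thm:comp} now gives the statements on $\Bcy$ for $\Omega^\zeta$ and for rational $x$. Proposition \ref{prop:transport} extends the latter to all $x\in X(\C)$.
\end{proof}

\subsection{Periods and a basis}\label{sec:basis}
Define combinations of words $S_w$ as follows \cite[\S5.2]{Reu}. Put $S_\emptyset=1$. If $aw$ is a Lyndon word with first letter $a$, put $S_{aw}=aS_w$. If $w=W_1^{i_1}\cdots W_l^{i_l}$ with Lyndon words $W_1>\dots>W_l$, let $S_w$ be the shuffle product of $i_j$ copies of each $S_{W_j}$, divided by $i_1!\cdots i_l!$. For a Lyndon word $W$, pairing $f\in\ff$ with $S_W$ gives the coefficient $f_W$ of $[W]$ in $f$.

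The \emph{framed motive of} $\Lc^0_W(1)$ is $M(E,\Omega^\zeta)$, framed by the empty word and $S_W$. Indeed, the corresponding entry of $\Omega^\zeta$ is $\Lc^0_W(1)$. Let $z_W\in\coL(\Q)$ be its class. Let $\mathcal B$ be the set of Lyndon words of length at least $3$ which are concatenations of the blocks $001$ and $01$. We write $\coL(\Z)$ for the Lie coalgebra of mixed Tate motives over $\Z$, and $\grt\subset\ff$ for the Grothendieck--Teichm\"uller Lie algebra.

\begin{coro}\label{cor:basis}
\begin{enumerate}
\item If $W$ has $m$ letters $1$, the framed motive of $\Lc^0_W(1)$ has period $(-1)^m\zeta(S_W)$ in the realization by chains.
\item A relation $\sum c_Wz_W=0$ holds if and only if $\sum c_Wf_W=0$ for all $f\in\grt$.
\item The $z_W$ with $W\in\mathcal B$ form a basis of $\coL(\Z)$.
\end{enumerate}
\end{coro}

\begin{proof}
For (1), pair $\Phi\in\Bcy(E,\Omega^\zeta)$ with $S_W$.

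By Theorem \ref{thm:mzv}, $z_W$ is the linear form $u\mapsto\psi(u)_W$. The map $\psi$ factors through the Lie algebra of mixed Tate motives over $\Z$. It is injective there \cite{Bro}, and its image is $\grt$ \cite{Ope,Wil}. This proves (2), and identifies $\coL(\Z)$ with the graded dual of $\grt$.

For (3) we use \cite[Theorem 2.2 and Lemma 2.3]{Wil}. We exchange the two letters, which is allowed by the antisymmetry equation of $\grt$. Over $\mathbb F_2$, the ideal generated by $X_0$ is free on the brackets $[01^l]$, $l\geq0$. Let $\pi$ be its endomorphism which fixes $[0]$ and $[01]$ and kills the other generators. The cited results say that $\pi$ is injective on $\grt(\mathbb F_2)$, with image in the subalgebra $\mathfrak h$ freely generated by $[001]$ and $[01]$. They also give $\dim\mathfrak h_n=\dim\coL(\Z)_n$ for $n\geq3$.

The standard factorization of a Lyndon word cuts off its smallest proper suffix. If $W$ contains at least two zeros, this suffix begins with $0$. By induction, $[W]$ is a Lie monomial in the brackets of its blocks $01^l$. So $\pi[W]=0$ if $W$ contains $11$, and $\pi[W]=[W]$ otherwise.

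Similarly, let $W\in\mathcal B$ have at least two blocks $001$ or $01$. Its smallest proper suffix begins at a block $001$, or else is the last block $01$. By induction, $[W]\in\mathfrak h$. The words of $\mathcal B$, together with $01$, correspond to the Lyndon words in the two letters $001<01$. So the $[W]$ with $W\in\mathcal B$ are a basis of $\mathfrak h_{\geq3}$.

Let $f\in\grt$ be homogeneous and nonzero. Scale it to be integral with nonzero reduction $\bar f$ modulo $2$. Then $\pi\bar f=\sum_{W\in\mathcal B}\bar f_W[W]$ is nonzero. Hence the $z_W$ with $W\in\mathcal B$ span $\coL(\Z)$. In each weight, their number equals its dimension.
\end{proof}

\subsection{Examples in weights $2$ to $5$}
Corollary \ref{cor:basis} gives the following values.
\[
\begin{array}{l|l|l}
W&S_W&\text{period of }\Lc^0_W(1)\\\hline
01&01&-\zeta(2)\\
001&001&-\zeta(3)\\
011&011&\zeta(2,1)\\
0011&0011&\zeta(3,1)\\
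00101&00101+2\cdot00011&\zeta(3,2)+2\zeta(4,1)\\
01011&01011+3\cdot00111&-\zeta(2,2,1)-3\zeta(3,1,1)
\end{array}
\]
The third line agrees, up to the sign convention for the integral, with the computation by hand in \cite{Sou12}.

\section{Concluding remarks}\label{sec:concl}

\subsection{Other cycles}
Theorem \ref{thm:comp} does not depend on how the cycles were found. For instance, let $\Omega$ be any flat connection over a number field $k$. By Theorem \ref{thm:KRS}, all its chain integrals $I(g)$ lie in the $\Q[(2\pi i)^{\pm1}]$-algebra generated by the values of multiple polylogarithms at arguments in $k$. Moreover, the Hodge realizations at all the embeddings of $k$ together detect framed motives \cite[\S2]{DG}. So a chain computation of the kind made in \cite{GGL,FJ,Jaf}, carried out at each embedding, identifies the Voevodsky motive of the cycles and not only a Hodge structure.

\subsection{What is not proved here}
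Bloch and Kriz give another definition of a Hodge realization in \cite[\S7]{BK}, which does not use integrals. We have not treated it. Over a number field, Theorem \ref{thm:unique} reduces its comparison with the others to checking that it is horizontal on the test families.

Our results also leave open the main conjectures on the cycle complex of a general field, namely Beilinson--Soul\'e vanishing and the $K(\pi,1)$ conjecture. Finally, the basis of Corollary \ref{cor:basis} is a basis of motives. The linear independence of the corresponding real numbers remains conjectural.

\end{document}
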